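\documentclass[abstract=true, DIV=15, parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sorting by block-reversals: tight bounds for every input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{block-reversal sorting} one repeatedly reverses a contiguous block of a sequence and pays the length of the block. Kozma recently proved that the worst input of length $n$ costs $\Theta(n\log^2 n)$. For individual inputs, the best known guarantee has been the $\fO(\log n)$-approximation of Bender, Ge, He, Hu, Pinter, Skiena, and Swidan (SODA 2004).

We determine the cost of \emph{every} input up to a constant factor, by giving a polynomial-time $\fO(1)$-approximation algorithm. We also show that the $\Omega(n\log^2 n)$ lower bound holds for all but an $n^{-\Omega(n)}$ fraction of the inputs, both for block-reversal and for \emph{block-partition} sorting.
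\end{abstract}

\section{Introduction}

A \emph{block-reversal} writes a contiguous block of a sequence backwards, and its cost is the length of the block. For a permutation $S=(S(1),\dots,S(n))$ of $[n]$, let $B(S)$ be the least total cost of reversals that turn $S$ into $(1,\dots,n)$. Let $B(n)$ be the largest value of $B(S)$ at length $n$.

Pinter and Skiena~\cite{PS} proposed this cost as a model of genome rearrangement. They proved $B(n)\in\fO(n\log^2 n)$ and approximated $B(S)$ within a factor $\fO(\log^2 n)$. Bender et al.~\cite{Bender,Benderj} lowered the factor to $\fO(\log n)$, solved the case of $0/1$ sequences exactly, and proved $B(n)\in\Omega(n\log n)$. Kozma~\cite{Kozma} then obtained $B(n)\in\Omega(n\log^2 n)$, using the transposition of a square matrix as the hard input. That paper ends by pointing to the cost of a given input, and the time needed to find good reversals, as poorly understood. To our knowledge, the factor $\fO(\log n)$ has not been improved.

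In the related \emph{block-partition} model of Jel\'inek, Opler, and Pek\'arek~\cite{JOP}, one step reverses all blocks of a partition of the sequence and costs $n$. The optimal cost $P(S)$ in this model satisfies $B(S)\le P(S)\in\fO(n\log^2 n)$.

\paragraph{The complexity of a given input.}
Our main result replaces the tight worst-case bound by a tight bound for each input. All implicit constants are absolute.

\begin{theorem}\label{thm:main}
A deterministic polynomial-time algorithm sorts every permutation $S$ at cost $\fO(B(S))$. A randomized version runs in time $\fO(n\log^2 n)$ and has expected cost $\fO(B(S))$.
\end{theorem}

Above the threshold $n\log n$, the cost is given by a formula. Identify an element with the point $e=(x_e,y_e)$ formed by its position in $S$ and its value. Add \emph{virtual} elements $(i,i)$ for all integers $i\notin[n]$. A \emph{scale} is a number $w\in\{1,2,4,\dots\}$. Define
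\[
N_w(e)=\sum_f \exp(-\|e-f\|_1/w),\qquad
\psi_w(e)=\ln\frac{\coth(1/w)}{N_w(e)},\qquad
\Psi(S)=\sum_{w<2n}\ \sum_{e\in S}\psi_w(e),
\]
where $f$ ranges over all elements, including the virtual ones, and $w$ over scales.

\begin{theorem}\label{thm:formula}
Every permutation $S$ satisfies $B(S)\in\Omega(\Psi(S))$ and $B(S)\in\fO(\Psi(S)+n\log n)$. For all but an $n^{-\Omega(n)}$ fraction of the permutations of $[n]$, both $B(S)$ and $P(S)$ are in $\Theta(n\log^2 n)$.
\end{theorem}

The potential $\Psi$ alone cannot give Theorem~\ref{thm:main}. For instance, exchanging the first and last entries of the sorted sequence gives $\Psi(S)\in\fO(\log^2 n)$, but $B(S)\ge n$. What $\Psi$ misses is the cost of carrying a few elements through a long, nearly sorted stretch. We measure this cost by a second quantity, the weight $\Lambda$ of a recursive subdivision of the input. We first prove that $\Psi$ and $\Lambda$ are lower bounds, and then sort at a cost proportional to their sum.

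The idea of adding up an entropy-like quantity over all scales comes from Kozma~\cite{Kozma}. In our variant the resolution of the values changes with the scale, and every term is nonnegative. Logarithmic lower bounds for two-valued sequences appear in~\cite{Benderj} and in work of Bressan~\cite{Bressan}. We also use Morton's Z-order~\cite{Morton}, merging by block exchanges~\cite{DD}, Mehlhorn's bisection rule~\cite{Mehlhorn}, and a stopping rule modelled on the Calder\'on--Zygmund decomposition. All facts needed about these are proved below.

An interval of positions also denotes the set of elements that start in it. For an interval $I$, let $w(I)$ be the scale with $|I|\le w(I)<2|I|$. Three reversals exchange two adjacent blocks, so a bounded number of adjacent blocks can be rearranged at a cost linear in their total length. Running reversals backwards shows that $B(S^{-1})=B(S)$.

\paragraph{Potential.}
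We have $\sum_{i\in\mathbb Z}\exp(-2|i|/w)=\coth(1/w)\in[w,w+1]$. By Cauchy--Schwarz, $1\le N_w(e)\le\coth(1/w)$, with equality on the right in the sorted sequence. Hence $0\le\psi_w(e)\le\ln(w+1)$ and $\Psi(S)\in\fO(n\log^2 n)$. Also $\Psi(S^{-1})=\Psi(S)$.

\begin{lemma}\label{lem:psi}
$\Psi(S)\in\fO(B(S))$.
\end{lemma}

\begin{proof}
For every point $z$ of the plane,
\begin{equation}\label{eq:pack}
\sum_e \frac{\exp(-\|e-z\|_1/w)}{N_w(e)}\in\fO(1).
\end{equation}
Indeed, tile the plane by $w\times w$ squares. If a square $Q$ holds $m$ elements, each has $N_w(e)\ge m\exp(-2)$. So $Q$ contributes at most $\exp(2-\dist_1(z,Q)/w)$, and these terms have a bounded sum.

Consider the sum of $\psi_w(e)$ over \emph{all} scales and all elements, virtual or not. It is at least $\Psi$, and it vanishes for the sorted sequence. It thus suffices to show that reversing a block $R$ of length $\ell$ increases it by $\fO(\ell)$.

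Fix $w$. Write $g(e,f)=\exp(-\|e-f\|_1/w)$ and $N(e)$ for the quantities after the reversal, and $g',N'$ for those before it. The increase at scale $w$ is
\[
\sum_e\ln\frac{N'(e)}{N(e)}\le\sum_{e,f}\frac{\max\{0,\,g'(e,f)-g(e,f)\}}{N(e)}.
\]
Only pairs with exactly one element in $R$ contribute.

If $w\ge\ell$, distances change by less than $\ell$, so $g'-g\le(2\ell/w)g$. The pairs with $e\in R$ contribute at most $2\ell^2/w$. By~\eqref{eq:pack} with $z=f$, the pairs with $f\in R$ contribute $\fO(\ell^2/w)$.

Let $w<\ell$. The \emph{ends} of $R$ are the two half-integers that bound it. Let $t(e)$ be the distance from the position of $e$ to the nearer end; the reversal does not change it. An end separates each contributing pair, so
\[
g'(e,f)\le\exp(-t(f)/w)\cdot\exp\bigl(-(t(e)+|y_e-y_f|)/w\bigr).
\]
Apply~\eqref{eq:pack} at the two points $(\beta,y_f)$, where $\beta$ is an end. The increase is $\fO\bigl(\sum_f\exp(-t(f)/w)\bigr)=\fO(w)$.

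Summing over the scales gives $\fO\bigl(\sum_{w<\ell}w+\sum_{w\ge\ell}\ell^2/w\bigr)=\fO(\ell)$.
\end{proof}

\paragraph{Elements that are rarely disturbed.}
For the analysis only, fix an optimal sequence of reversals for $S$. At scale $w$, a reversal is \emph{short} if its length is at most $w$, and \emph{long} otherwise. An element is \emph{exposed} if it lies within distance $2w$ of an end of some long reversal when that reversal is performed.

Put $a_w(e)=\infty$ if $e$ is exposed. Otherwise let $a_w(e)$ be the total length of the short reversals containing $e$. The \emph{sign} of $e$ at scale $w$ is $+1$ if an even number of long reversals contain $e$, and $-1$ otherwise.

\begin{lemma}\label{lem:rigid}
Suppose that $|x_e-x_f|\le w$ and $\alpha:=a_w(e)+a_w(f)\le w$. Then $e$ and $f$ have the same sign $\sigma$, and
\[
|(y_f-y_e)-\sigma(x_f-x_e)|\le\alpha .
\]
Moreover, at most $\alpha$ elements lie strictly between $e$ and $f$ in $S$ but not in the sorted sequence.
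\end{lemma}

\begin{proof}
Follow the signed distance from $e$ to $f$. A short reversal changes it by at most its length for each of $e,f$ that it contains. A long reversal negates it if it contains both, and preserves it if it contains neither. So the distance is at most $w+\alpha\le 2w$ until a long reversal contains exactly one of the two. The first such reversal would expose them, so there is none. This proves the first two claims.

The set of elements between $e$ and $f$ changes only under a reversal containing exactly one of them. Such a reversal is short, and only its own elements can leave the set.
\end{proof}

A \emph{hierarchy} is a rooted tree of intervals in which the children of each inner node partition it and have at most $2/3$ of its length. For an inner node $I$ and $e\in I$, let $I^e$ be the child containing $e$. Fix $\eps=1/1000$, and say that $e$ \emph{pays} for $I$ if $a_{w(I)}(e)\ge\eps|I^e|$.

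\begin{lemma}\label{lem:pay}
In every hierarchy, the number of pairs $(e,I)$ such that $e$ pays for $I$ is $\fO(B(S))$.
\end{lemma}

\begin{proof}
A reversal of length $\ell$ exposes at most $8w$ elements at each scale $w<\ell$, thus $\fO(\ell)$ in total. At most two nodes containing a given element have the same $w(I)$. So there are $\fO(B(S))$ pairs in which $e$ is exposed at scale $w(I)$.

Every other paying pair satisfies
\[
1\le\sum_{R\ni e,\ |R|\le w(I)}\min\Bigl\{1,\frac{|R|}{\eps|I^e|}\Bigr\},
\]
where $R$ ranges over the reversals. Fix $R$ and $e\in R$, and add the corresponding terms over the inner nodes $I\ni e$ with $w(I)\ge|R|$. The smallest such node contributes at most $1$. For the others, the lengths $|I^e|$ exceed $|R|/2$ and grow geometrically. So the sum is $\fO(1)$. There are exactly $B(S)$ choices of $(R,e)$.
\end{proof}

Call $e\in I$ \emph{calm} in $I$ if $a_{w(I)}(e)\le\eps|I|$. Call $I$ \emph{quiet} if fewer than $\eps|I|$ of its elements are not calm. Thus at least $\eps|I|$ elements pay for any inner node that is not quiet. By Lemma~\ref{lem:rigid}, the calm elements of a quiet interval share one sign, the \emph{sign} of the interval.

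\paragraph{Removing decreasing stretches.}
For $\sigma=\pm1$, call an interval $I\subseteq[n]$ \emph{$(\sigma,\theta)$-straight} if, for some real $\lambda$, all but at most $\theta|I|$ positions $x\in I$ satisfy $|S(x)-\sigma x-\lambda|\le\theta|I|$. By Lemma~\ref{lem:rigid}, a quiet interval of sign $\sigma$ is $(\sigma,2\eps)$-straight.

We call $S$ \emph{oriented} if neither $S$ nor $S^{-1}$ has a $(-1,2\eps)$-straight interval of length at least $32$. In that case all quiet intervals of length at least $32$ have sign $+1$.

\begin{lemma}\label{lem:orient}
If $n$ is a power of two, then in time $\fO(n\log n)$ we can find reversals of total cost $\fO(B(S)+n)$ that turn $S$ into an oriented permutation.
\end{lemma}

\begin{proof}
For an interval $F$ of even length, let $\tau(F)=+1$ if the lower median of $S$ on its left half is less than that on its right half, and $\tau(F)=-1$ otherwise. We claim:
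\begin{equation}\label{eq:median}
\text{if $I$ is $(\sigma,\tfrac1{100})$-straight, $F\subseteq I$, and $|F|\ge|I|/4$, then $\tau(F)=\sigma$.}
\end{equation}
On each half of $F$, the median of $S$ is within $|I|/50$ of the median of $\sigma x+\lambda$, since the exceptional positions and the allowed error each move it by at most $|I|/100$. The two medians of $\sigma x+\lambda$ differ by $|F|/2>|I|/25$. This proves~\eqref{eq:median}.

Consider the hierarchy of dyadic intervals, obtained by repeatedly halving $[n]$, and compute $\tau$ on its inner nodes. Going from the root down, reverse the elements of an inner node $F$ whenever $\tau(F)$ differs from the value at its parent. The root is compared with $+1$. The two halves of $F$ end up exchanged exactly if $\tau(F)=-1$. So in the resulting permutation $S'$ all dyadic intervals of length at least $2$ have $\tau=+1$.

By~\eqref{eq:median}, no child of a quiet node is reversed. The cost is therefore at most $n$ plus the total length of the inner nodes that are not quiet. By Lemma~\ref{lem:pay} this is $\fO(B(S)+n)$.

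Every interval $I$ of length at least $8$ contains a dyadic interval longer than $|I|/4$. By~\eqref{eq:median}, no such $I$ is $(-1,\frac1{100})$-straight for $S'$. Finally, suppose that $(S')^{-1}$ has a $(-1,2\eps)$-straight interval of length $k\ge32$. At least $(1-2\eps)k$ elements with values in it satisfy $|x+y-\lambda|\le2\eps k$. Their positions span an interval of length between $(1-2\eps)k$ and $(1+4\eps)k$. That interval is $(-1,\frac1{100})$-straight for $S'$, a contradiction.
\end{proof}

\paragraph{Subdividing the input.}
The \emph{cut} $p$ separates position $p$ from position $p+1$, and we write intervals as $(p,p']$. A cut of an interval $K$ is \emph{balanced} if both parts have length at least $|K|/3$. If $|K|\ge2$, there are at least $|K|/4$ balanced cuts.

For an integer offset $\delta$ and cuts $p\le p'$, let
\[
d(p,p')=d(p',p)=\#\{e:\ x_e\in(p,p'],\ y_e-\delta\notin(p,p']\}.
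\]
Including the virtual elements, $S$ is a bijection of $\mathbb Z$. So $d(p,p')$ also counts the elements with $x_e\notin(p,p']$ and $y_e-\delta\in(p,p']$. Let $E_p$ be the set of elements satisfying exactly one of $x_e\le p$ and $y_e-\delta\le p$. Then $d(p,p')=\frac12|E_p\triangle E_{p'}|$, so $d$ obeys the triangle inequality. Clearly $d(p,p')\le|p-p'|$.

A \emph{plan} for $S$ subdivides $[n]$ recursively into \emph{regions}, the first region being $[n]$. A region of length less than $32$ is \emph{small}. It is halved down to single positions and creates no new regions. Any other region $I$ is treated as follows.
\begin{enumerate}
\item Halve $I$ five times, into $32$ parts of length $\lfloor|I|/32\rfloor$ or $\lceil|I|/32\rceil$. Call the parts numbered $4,12,21,29$ from the left $C_1,C_2,C_3,C_4$.
\item \emph{Choose} $j\in\{1,2,3,4\}$ and positions $z_i\in C_i$ for $i=1,\dots,4$. The part $C=C_j=(s,t]$ is the \emph{core}. The other $31$ parts become regions.
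\item Suppose that $j\ge3$. Set $u=z_1$, $v=z_2$, and $\delta=S(u)-u$. Define the \emph{load} of a cut $p$ as
\[
c(p)=\max\{d(u,p),\,d(v,p)\}.
\]
\item If $t+\delta>n$, declare $C$ \emph{closed}. Otherwise examine $C$ by the following rule. An examined interval $K$ is \emph{open} if $|K|\ge2$ and $c(x)\le|K|$ for some $x\in K$, and \emph{closed} otherwise. An open interval is split at its leftmost balanced cut of minimum load, and both parts are examined. Closed intervals become regions.
\end{enumerate}
For $j\le2$, steps 3 and 4 are replaced by their mirror images under the half-turn $(x,y)\mapsto(n+1-x,n+1-y)$, with $z_4,z_3$ in the roles of $u,v$. All arguments below are symmetric under this map, so we discuss only $j\ge3$.

The regions of a plan form a hierarchy whose leaves are the small regions. All the splits together form a binary \emph{tree} with balanced cuts and singleton leaves. The \emph{weight} of a plan is the total length of its regions, which is always $\fO(n\log n)$. Let $\Lambda(S)$ be the minimum weight of a plan for $S$.

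\begin{lemma}\label{lem:weight}
Let $S$ be oriented. If all choices in step 2 are uniform and independent, the expected weight of the plan is $\fO(B(S)+n)$. In particular, $\Lambda(S)\in\fO(B(S)+n)$.
\end{lemma}

\begin{proof}
Say that $e\in I$ \emph{contributes} to a region $I$ that is not small if $e$ pays for $I$ or $I^e$ is small. By Lemma~\ref{lem:pay}, every plan has $\fO(B(S)+n)$ contributions. The small regions have total length $n$. So it suffices to show that, given that $I$ is a region that is not small, it receives at least $\eps|I|$ contributions in expectation.

This is clear if $I$ is not quiet. Let $I$ be quiet, so that its sign is $+1$. Write $a(x)$ for $a_{w(I)}$ of the element at position $x$. Each of the $32$ parts has length at least $|I|/64$, so each $z_i$ is calm with probability at least $1-64\eps$. With probability at least $(1-256\eps)/4>1/6$, all four are calm and $a(z_j)=\max_i a(z_i)$. We show that $z_j$ then contributes.

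The last part of $I$ contains a calm position $z$, and $z-t>2\eps|I|$. Lemma~\ref{lem:rigid} gives $t+\delta\le z+\delta-2\eps|I|\le S(z)\le n$. So the core is examined in step 4.

Next, let $x>u$ be calm and put $\alpha=a(u)+a(x)$. Apart from the element at $x$, an element counted by $d(u,x)$ is of one of two kinds. Either its value is not strictly between $S(u)$ and $S(x)$, or its value is strictly between them but outside $(S(u),x+\delta]$. By Lemma~\ref{lem:rigid}, there are at most $\alpha$ of the first kind. The same lemma gives $|S(x)-x-\delta|\le\alpha$, so there are at most $\alpha$ of the second kind. Thus $d(u,x)\le2\alpha+1$, and
\[
c(z_j)\le d(u,z_j)+d(u,v)\le8a(z_j)+2 .
\]
The child region $K$ containing $z_j$ is closed. If it is not small, then $32\le|K|<c(z_j)$. Hence $a(z_j)\ge|K|/16$, and $z_j$ pays for $I$.

Given $j,u,v$, the subdivision of $I$ is determined and $z_j$ is uniform in the core. The expected number of contributions is therefore at least $\frac16\cdot|I|/64>\eps|I|$.
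\end{proof}

Splitting at cuts of minimum load has the following benefit.

\begin{lemma}\label{lem:loads}
For an open interval $K=(p,p']$ split at $q$, put $c_K=c(p)+c(q)+c(p')$. The sum of $c_K$ over the open intervals of a core $C$ is $\fO(|C|)$.
\end{lemma}

\begin{proof}
Adjacent cuts differ in load by at most $1$. So if $K=(p,p']$ is open, then
\begin{equation}\label{eq:lip}
c(x)\le2|K|\qquad\text{for }p\le x\le p'.
\end{equation}
Suppose that the open interval $K$ is split at $q$, with $c(q)>0$. The open intervals with endpoint $q$ form at most two nested chains. Their lengths decrease geometrically and lie between $c(q)/2$ and $|K|$. So $q$ is counted $\fO(1+\log(2|K|/c(q)))$ times, and it contributes $\fO(\sqrt{c(q)|K|})$ to the sum. In the same way, the two endpoints of $C$ contribute $\fO(|C|)$.

At least $|K|/4$ cuts $x\in K$ are balanced, and these have $c(x)\ge c(q)$. Therefore
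\[
\sqrt{c(q)|K|}\le4\sum_{x\in K}\sqrt{c(x)/|K|}.
\]
For fixed $x\in C$, the terms $\sqrt{c(x)/|K|}$ over the open $K\ni x$ decay geometrically and are at most $\sqrt2$ by~\eqref{eq:lip}. Their sum is $\fO(1)$.
\end{proof}

\paragraph{Meeting in the middle.}
Fix a plan for $S$ and a plan for $S^{-1}$. Their trees subdivide the positions and the values, respectively. Starting from the grid $[n]\times[n]$, repeatedly split each rectangle by cutting a longest side as the corresponding tree prescribes, until single points remain. All rectangles that occur are called \emph{cells}. The \emph{Z-order} $\prec$ on the grid lists the left or lower part of every cell before its other part.

We will bring both $S$ and the sorted sequence into Z-order. Until the proof of the theorems, ``sorted'' refers to $\prec$. We use two properties of this order.
\begin{itemize}
\item[(Z1)] Every cell is contiguous in $\prec$. If $x\le x'$ and $y\le y'$, then $(x,y)\preceq(x',y')$.
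\item[(Z2)] For a node $K$ of the position tree, call the maximal cells of the form $K\times J$ the \emph{$K$-cells}. They partition $K\times[n]$, they occur in $\prec$ from bottom to top, and $|K|/3\le|J|\le3|K|$.
\end{itemize}
The bounds on $|J|$ hold because a balanced cut of a longest side keeps the aspect ratio at most $3$. The other statements are immediate from the construction.

Put $\Psi_K=\sum_{e\in K}\psi_{w(K)}(e)$. Each pair $(e,w)$ occurs for at most two nodes of the position tree, so
\begin{equation}\label{eq:budget}
\sum_K\Psi_K\le2\Psi(S).
\end{equation}

\begin{lemma}\label{lem:merge}
Consider two adjacent blocks of total length $m$, both sorted by some order.
\begin{itemize}
\item[(a)] Suppose that their merged order is divided into consecutive nonempty groups $G$, each taken from only one block. Then they can be merged at cost $\fO\bigl(\sum_G|G|(1+\ln(m/|G|))\bigr)$. For a bounded number of groups this is $\fO(m)$.
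\item[(b)] Suppose that the blocks consist of elements of the two children $K_0$ and $K_1$ of a node $K$, respectively. Suppose also that all $K_0$-cells and $K_1$-cells are contiguous in the order. Then the blocks can be merged at cost $\fO(m+\Psi_K)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $G$ be the group containing the median. By rearranging at most five sub-blocks, at cost $\fO(m)$, put the smaller elements before $G$ and the larger ones after it. Recurse on both sides, each of which has at most $m/2$ elements. An element of a group $G'$ takes part in at most $1+\log_2(m/|G'|)$ calls.

(b) Group the elements by their $K_0$-cell or $K_1$-cell. Put $w=w(K)$ and $\nu_G=\max_{e\in G}N_w(e)$. For a group in the cell $K_i\times J$,
\[
\nu_G\le\sum_f\exp(-\dist(x_f,K)/w)\,\exp(-\dist(y_f,J)/w).
\]
For each $i$, the intervals $J$ are disjoint and have length at least $w/18$ by (Z2). So for fixed $f$ the second factors sum to $\fO(1)$ over the groups, while the first factors sum to $\fO(w)$ over $f$. Hence $\sum_G\nu_G\le\gamma w$ for a constant $\gamma\ge1$. By Gibbs' inequality and $w\le\coth(1/w)$,
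\[
\sum_G|G|\ln\frac m{|G|}\le\sum_G|G|\ln\frac{\gamma w}{\nu_G}\le m\ln\gamma+\Psi_K .
\]
Now apply (a).
\end{proof}

\paragraph{Sweeping a core.}
Merging at every node of the tree would pay the length of every node, for a total of order $n\log n$. The next lemma handles all open nodes of a core while paying the length of the core only a constant number of times.

\begin{lemma}\label{lem:sweep}
If the closed intervals of a core $C$ are sorted, then $C$ can be sorted at cost
\[
\fO\Bigl(|C|+\sum_{K\text{ open}}\Psi_K\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $C=(s,t]$ is open, so $t+\delta\le n$. Only elements of $C$ are considered in this proof.

\emph{Step 1: rotating the order.}
We have $v-u\ge7\lfloor|I|/32\rfloor\ge3|C|$, where $I$ is the region of $C$, and $1\le u+\delta<v+\delta<s+\delta$. By (Z2), the top row $b$ of some $C$-cell satisfies $u+\delta\le b\le v+\delta$.

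Call an element \emph{low} if its value is at most $b$. The low elements come first in $\prec$. We modify the order by moving them, as one block, behind everything else. The cells inside $C\times[n]$ stay contiguous, so Lemma~\ref{lem:merge}(b) still applies. One block exchange in each closed interval sorts it by the modified order, and one exchange at the very end restores $\prec$. These exchanges cost $\fO(|C|)$. From now on we use the modified order.

\emph{Step 2: markers.}
Define the grid points $p^-=(p,p+\delta)$ for $s<p\le t$, and $p^+=(p+1,p+\delta)$ for $s\le p<t$. They lie in $C\times[n]$, above row $b$. By (Z1) they are ordered as $s^+,(s+1)^-,(s+1)^+,\dots,t^-$. We claim:
\begin{equation}\label{eq:flow}
\begin{aligned}
&\text{at most $c(p)$ elements of $(s,p]$ come after $p^-$;}\\
&\text{at most $c(p)$ elements of $(p,t]$ come before $p^+$.}
\end{aligned}
\end{equation}
An element of the first kind is low or, by (Z1), has value above $p+\delta$. In both cases it is counted by $d(v,p)$. An element of the second kind is not low, and by (Z1) it has value below $p+\delta$. So its value is in $(u+\delta,p+\delta]$, and it is counted by $d(u,p)$.

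\emph{Step 3: windows.}
For an open or closed interval $K=(p,p']$, let the \emph{window} $W_K$ consist of the elements from $p^+$ to $(p')^-$ inclusive. These need not belong to $K$. If $K$ is split at $q$ into $K_0,K_1$, then $W_K$ consists of $W_{K_0}$, a \emph{gap} $G_K$ strictly between $q^-$ and $q^+$, and $W_{K_1}$. Two facts hold.
\begin{itemize}
\item[(i)] The gap $G_K$ consists of elements of $K_0$ followed by elements of $K_1$.
\item[(ii)] The window $W_K$ consists of at most ten consecutive groups. The elements of each group all start to the left of $K$, all in $K$, or all to the right of $K$.
\end{itemize}
For (i), the smallest cell containing $q^-$ and $q^+$ is split at position $q$. It therefore has the form $K\times J$, and it contains the gap.

For (ii), both markers lie in $K\times[n]$ and their values differ by $|K|$. By (Z2), the window meets at most four $K$-cells. Consider two consecutive $K$-cells, the lower one with top row $r$. The smallest cell containing both is split between rows $r$ and $r+1$. A point between the two $K$-cells in the order lies in this cell but outside $K\times[n]$. By (Z1), it lies to the right of $K$ if its value is at most $r$, and to the left of $K$ otherwise. The points of the first type come first. So there are at most two groups between consecutive $K$-cells, which proves (ii).

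\emph{Step 4: the sweep to the right.}
Partition the elements of $K$ into $L_K,M_K,U_K$, according to whether they come before, in, or after $W_K$. Let $A_K$ be the set of elements of $W_K$ that start to the left of $K$. As blocks, these sets are written in sorted order.

We move a contiguous block, the \emph{train}, from left to right. It is initially empty. The procedure \textsc{Visit}$(K)$, for $K=(p,p']$, starts with a train of the form $T\,A_K$ directly in front of the still untouched elements of $K$. Here $T$ is some block of elements that start to the left of $K$ and come after $W_K$. The procedure ends with the train $T\,U_K$, having left the other elements of $A_K$ and $K$ behind it. By~\eqref{eq:flow}, the train has length at most $c(p)$ at the start and at most $c(p')$ at the end.

If $K$ is closed, perform the exchange
\[
T\ A_K\,L_K\,M_K\ U_K\ \longrightarrow\ A_K\,L_K\,M_K\ T\ U_K,
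\]
at cost $\fO(|K|+c(p))$. If $K$ is open and split at $q$, proceed as follows.
\begin{enumerate}
\item By (i), $A_K=A_{K_0}X$ with $X\subseteq W_{K_1}$. Rearrange the train into $T\,X\,A_{K_0}$, at cost $\fO(c(p))$. Call \textsc{Visit}$(K_0)$.
\item The train is now $T\,X\,U_{K_0}$. Write $U_{K_0}=E\,Y\,V$, where $E=G_K\cap K_0$, $Y\subseteq W_{K_1}$, and $V$ comes after $W_K$. Rearrange it into $E\,T\,V\,X\,Y$, and leave $E$ behind. This costs $\fO(c(q))$.
\item Merge $X$ and $Y$ into $A_{K_1}$. By (ii) for $K$ and Lemma~\ref{lem:merge}(a), this costs $\fO(c(q))$. Call \textsc{Visit}$(K_1)$.
\item The train is now $T\,V\,U_{K_1}$. Merge $V\subseteq K_0$ and $U_{K_1}\subseteq K_1$ into $U_K$. By Lemma~\ref{lem:merge}(b), this costs $\fO(c(p')+\Psi_K)$.
\end{enumerate}
After \textsc{Visit}$(C)$, the blocks $A_KL_KM_K$ of the closed intervals alternate with the blocks $G_K\cap K_0$ of the open intervals, in the order of their windows and gaps. They are followed by $U_C$.

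\emph{Step 5: the sweep to the left.}
Starting just left of $U_C$, perform the same procedure from right to left. It collects the blocks $L_K$ instead of $U_K$, and the second line of~\eqref{eq:flow} bounds the length of the train. At each closed $K$ it leaves the sorted block $A'_K$ of the elements of $W_K$ that start to the right of $K$. At each open $K$ it leaves $G_K\cap K_1$, just right of $G_K\cap K_0$. It ends with $L_C$ at the left end.

The only difference is that the train must also pass the blocks $A_K$ and $G_K\cap K_0$ left by the first sweep. Each is passed once, in a rearrangement of a bounded number of blocks. By~\eqref{eq:flow}, the extra cost is $\fO(c(p)+c(p'))$ at a closed interval $(p,p']$, and $\fO(c(q))$ at an open interval split at $q$.

Now $L_C$, $U_C$, and, by (i), all gaps are sorted and in place. For each closed $K$, the place of $W_K$ holds the three sorted blocks $A_K,M_K,A'_K$. By (ii) and Lemma~\ref{lem:merge}(a), merging them costs $\fO(|W_K|)$. These windows are disjoint, so the total is $\fO(|C|)$.

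The loads at the endpoints of a closed interval are counted in $c_K$ for its parent $K$. The whole cost is therefore $\fO\bigl(|C|+\sum_{K\text{ open}}(c_K+\Psi_K)\bigr)$, and Lemma~\ref{lem:loads} completes the proof.
\end{proof}

\paragraph{Summing over all regions.}
Process the regions of the plan for $S$ from the bottom up. A small region $I$ is sorted directly at cost $\fO(|I|)$. In any other region $I$, sort the core by Lemma~\ref{lem:sweep}. Then combine the $32$ parts by $31$ applications of Lemma~\ref{lem:merge}(b). The cost for $I$ is $\fO(|I|)$ plus $\fO(\Psi_K)$ for each tree node $K$ treated there. By~\eqref{eq:budget}, we reach the Z-order at cost $\fO(\Lambda_1+\Psi(S))$, where $\Lambda_1$ is the weight of the plan.

The definition of $\prec$ treats the two coordinates alike, since ties between equal sides may be broken arbitrarily. So the same procedure takes the sequence sorted by value to the Z-order at cost $\fO(\Lambda_2+\Psi(S))$, where $\Lambda_2$ is the weight of the plan for $S^{-1}$. Performing this second list of reversals backwards, we sort $S$ by value at cost
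\begin{equation}\label{eq:upper}
\fO\bigl(\Psi(S)+\Lambda_1+\Lambda_2\bigr).
\end{equation}
This holds for every $S$ and every pair of plans. Together with Lemmas~\ref{lem:psi} and~\ref{lem:weight}, it shows that every oriented permutation satisfies
\[
B(S)+n\in\Theta\bigl(\Psi(S)+\Lambda(S)+\Lambda(S^{-1})\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some elements are deleted from a sorting process, what remains sorts the other elements, with each reversal shortened accordingly. Split $[n]$ into minimal intervals that $S$ maps to themselves. By deletion, $B(S)$ is at least the sum of their optimal costs, so we may treat them separately. A singleton needs no work. In any other such interval, every element belongs to an inversion and must take part in a reversal. We may thus assume that $B(S)\ge n$.

Append fewer than $n$ fixed points to make the length a power of two. They do not increase $B(S)$, and they are deleted from the solution at the end. Lemma~\ref{lem:orient} produces an oriented permutation $S'$ at cost $\fO(B(S))$. It follows that $B(S')\in\fO(B(S))$. Take random or minimum-weight plans for $S'$ and its inverse. By~\eqref{eq:upper} and Lemmas~\ref{lem:psi} and~\ref{lem:weight}, we sort $S'$ at cost $\fO(B(S')+n)=\fO(B(S))$, in expectation or with certainty, respectively.

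It remains to bound the running time. The minimum weight of a plan below a region depends only on its interval. There are $\fO(n^2)$ intervals, each with $\fO(n^2)$ choices of $(j,u,v)$. So dynamic programming finds minimum-weight plans in polynomial time.

A random plan takes time $\fO(n\log n)$ to build. Indeed, $d(u,p)$ and $d(v,p)$ can be updated in constant time when $p$ increases by one, and each tree node is then split in time linear in its length. The Z-order of the elements and markers is found by sorting their paths in the tree of cells, which have $\fO(\log n)$ bits. In Lemma~\ref{lem:merge} we take maximal groups, which can only improve the bound in (a). All reversals are then found and performed in time proportional to the bound~\eqref{eq:upper}, which is $\fO(n\log^2 n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The lower bound is Lemma~\ref{lem:psi}. The upper bound follows from~\eqref{eq:upper}, since every plan has weight $\fO(n\log n)$.

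For the last statement, let $n$ be large and $r=\lceil n^{1/3}\rceil$. Join two elements of $S$ by an edge if both their positions and their values differ by at most $r$. If at least $n/2$ elements are not isolated, this graph has a rooted spanning forest with at least $n/4$ edges. The permutation is determined by the positions of the roots, the values of the roots, and the offset from each other element to its parent. There are at most $4r^2$ possible offsets, so the number of such permutations is at most
\[
2^n\,n^n\,(4r^2/n)^{n/4}=n!\cdot n^{-n/12+o(n)}.
\]
Every other permutation has at least $n/2-2r$ isolated elements $e$ with $r<x_e\le n-r$. For these elements and all scales $w\le n^{1/4}$,
\[
N_w(e)\le1+2\sum_{|i|>r}\exp(-|i|/w)\le2,
\]
so $\psi_w(e)\ge\ln(w/2)$. Summing gives $\Psi(S)\in\Omega(n\log^2 n)$. The claim follows from Lemma~\ref{lem:psi} and $B(S)\le P(S)\in\fO(n\log^2 n)$~\cite{JOP}.
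\end{proof}

\paragraph{Remark.}
The constant in Theorem~\ref{thm:main} is large, and we have not tried to optimize it. Our results do not give the leading constant of $B(n)$, nor the complexity of computing $B(S)$ exactly. For the block-partition model they settle almost all inputs, but not every input. The sweeps of Lemma~\ref{lem:sweep} are sequential, so a constant-factor approximation of $P(S)$ appears to need a different method.

\end{document}
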